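\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\Sk}{\mathcal S_\kappa}

\title{Universal weighted sampling of positive operator orbits\\
through imaginary powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem on weighted sampling designs
that preserve all frames of positive operator orbits with condition
number at most $\kappa$. The theorem says that $O(\log R)$ integer
times up to $R$ approximate every such Gramian to a given relative
accuracy, and that real and integer times have the same optimal
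coefficient $C^*(\kappa)$ of $\log R$. It also gives
$C^*(\kappa)\sim\pi^{-2}\log\kappa$ as $\kappa\to\infty$ and
$1/C^*(\kappa)=-2\log(\kappa-1)+O(1)$ as $\kappa\downarrow1$.
Our main estimate comes from applying the upper frame bound to
$L^{-i\tau}x$, where $e^{-L}$ is the evolution operator and $x$ is
the state. The proof needs no complex times, dyadic decompositions
or operator block estimates. It also determines the next term:
$\pi^2C^*(\kappa)=\log(4\kappa)+o(1)$ as $\kappa\to\infty$.
\end{abstract}

\section{Introduction}

In dynamical sampling, an unknown vector is measured repeatedly
while it evolves under a linear operator. It can be recovered stably
when the orbits of the measurement vectors form a frame
\cite{ACMT,ACCMP}. Such frames are often very redundant, and one
would like to know how many measurement times can be discarded.

For Carleson frames, sampling along arithmetic progressions and their
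perturbations was studied in \cite{CHPS,KM}. A set of times that
works without weights for every positive operator must have linear
growth \cite{WuUnweighted}. Wu \cite{Wu} showed that weights reduce
this to logarithmic growth once the condition number of the original
frame is bounded, and found the asymptotics of the optimal
coefficient. The later papers of Wu \cite{WuFixed} and of Krishtal
and Wu \cite{KW} treat designs adapted to a single system. Here we
return to the universal problem of \cite{Wu}.

Let $H$ and $Y$ be separable complex Hilbert spaces. A \emph{system}
is a pair $(A,C)$ with $A\in\mathcal B(H)$ positive and
$C\in\mathcal B(H,Y)$. For $\kappa\geq1$, let $\Sk$ be the class of
systems, on arbitrary $H$ and $Y$, whose Gramian
\[
 S=\sum_{n\geq0}A^nC^*CA^n
\]
converges strongly and satisfies $I\leq S\leq\kappa I$. Dividing $C$
by $\sqrt a$ brings any system with frame bounds $a,b$ and
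$b/a\leq\kappa$ into this class. A \emph{design} is a measure
$\mu=\sum_{t\in T}w_t\delta_t$ on $[0,\infty)$ with $0<w_t<\infty$
for which $N_\mu(R)=\#(T\cap[0,R])$ is finite for every $R$. Put
\[
 \langle G_\mu x,x\rangle=\sum_{t\in T}w_t\|CA^tx\|^2,
 \qquad
 D(\mu)=\limsup_{R\to\infty}\frac{N_\mu(R)}{\log R},
\]
where $A^0=I$. We write $\mu\in\mathcal U_w(\kappa)$ if there are
$0<\alpha\leq\beta<\infty$ such that
$\alpha I\leq G_\mu\leq\beta I$ for all systems in $\Sk$. Let
$C^*(\kappa)$ be the infimum of $D$ on $\mathcal U_w(\kappa)$, and
let $C^*_{\mathbb Z}(\kappa)$ be the infimum over the members
supported on $\mathbb N_0=\{0,1,\ldots\}$.

The main theorem of \cite{Wu}, collected from Theorems~3.3, 3.8,
3.9, 3.13, 4.2 and~5.5 and Corollary~3.7 there, is the following.
For $\kappa\geq1$ and $0<\varepsilon<1$, one design $\mu$ supported
on $\mathbb N_0$ satisfies
\begin{equation}\label{eq:main-relative}
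 (1-\varepsilon)S\leq G_\mu\leq(1+\varepsilon)S
 \quad\text{on }\Sk,\qquad N_\mu(R)=O(\log R).
\end{equation}
The coefficient $C^*(\kappa)$ vanishes exactly when $\kappa=1$, and
\begin{align}
 C^*_{\mathbb Z}(\kappa)&=C^*(\kappa),
 &&\kappa\geq1,\label{eq:main-integer}\\
 C^*(\kappa)&\sim\pi^{-2}\log\kappa,
 &&\kappa\to\infty,\label{eq:main-large}\\
 1/C^*(\kappa)&=-2\log(\kappa-1)+O(1),
 &&\kappa\downarrow1.\label{eq:main-small}
\end{align}
We prove all of these statements in Theorems~\ref{thm:integer},
\ref{thm:relative}, \ref{thm:large} and~\ref{thm:small}.

The bounds behind \eqref{eq:main-large} in \cite{Wu} are
\[
 \log(4\kappa)-\kappa^{-2}\leq\pi^2C^*(\kappa)
 \leq\log\kappa+\log\log\kappa+O(1),
\]
and the second term of the expansion is left undetermined there.
Our proof gives the upper bound $\log(120\kappa)$ directly. A short
additional argument, Theorem~\ref{thm:second}, shows that
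\[
 \pi^2C^*(\kappa)=\log(4\kappa)+o(1),\qquad\kappa\to\infty.
\]
The further results of \cite{Wu}, including those on nonattainment,
fully universal designs, prescribed condition numbers after sampling
and normal operators, are not treated here.

The difficulty in the upper bounds is that $A$ need not commute with
$C^*C$. In \cite{Wu} it is handled by a dyadic spectral
decomposition and the Schur test for operator blocks. These give an
energy estimate at complex times, to which a quadrature theorem for
analytic functions is applied. We use a symmetry instead. With
$L=-\log A$, the unitary operator $L^{-i\tau}$ translates
$\xi\mapsto CL^{-1/2-i\xi}x$, which up to a Gamma factor is the
Mellin transform of $t\mapsto CA^tx$. The upper frame bound at
$L^{-i\tau}x$ then shows that frequencies beyond $\tau$ carry energy
at most $4\kappa e^{-\pi\tau}\|x\|^2$, and Poisson summation gives
the sampling error. For $\kappa$ near one, we apply the Stein
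identity $C^*C=S-ASA$ to differences of consecutive sampled states.
This leaves a scalar inequality and replaces the block perturbation
analysis of \cite[Lemmas~3.10--3.12]{Wu}. One rounding lemma
produces all the integer designs, so the derivative and mass
estimates of \cite[Section~2]{Wu} are not needed either.

Several ingredients are borrowed. The designs have the form used by
Wu: a delayed and rounded geometric grid, preceded by a block of
consecutive integers. The geometric model for the lower bounds and
the estimates of its Toeplitz symbol are also Wu's, and we only
shorten the dimension count. The Mellin transform is a standard link
between square functions and imaginary powers; see the account of
McIntosh's theorem in \cite[Section~2]{KaltonWeis}. Sampling Laplace
transforms at geometric points is the exponential sampling method
\cite{OSPP,BJ}, and Poisson summation on such grids is used for
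scalar exponential sums in \cite{BM}. Inequality
\eqref{eq:stein-lower} is in the spirit of Wielandt's inequality;
see \cite{LS}. No result of these papers is assumed below. We use
the spectral theorem, Plancherel's theorem, Poisson summation for
Schwartz functions, and the classical formulas
\begin{equation}\label{eq:classical}
 |\Gamma(\tfrac12+i\xi)|^2=\frac{\pi}{\cosh\pi\xi},
 \qquad
 \int_{\mathbb R}\sech(s/2)e^{i\xi s}\,ds=2\pi\sech\pi\xi.
\end{equation}

Section~\ref{sec:energy} contains the rounding lemma and the
frequency estimate. Section~\ref{sec:coefficient} completes the
proof of \eqref{eq:main-relative}--\eqref{eq:main-small}.
Section~\ref{sec:second} finds the second term for large $\kappa$.

\section{Observation energy in time and in frequency}
\label{sec:energy}

We first reduce the construction of integer designs to a comparison
with continuous observation. We then estimate the frequency content
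of the continuous observations.

For a system in $\Sk$ and a positive Borel measure $\nu$ on
$[0,\infty)$, set
\[
 Q_\nu(x)=\int\|CA^tx\|^2\,d\nu(t),\qquad
 Q(x)=\int_0^\infty\|CA^tx\|^2\,dt,\qquad
 \Phi(x)=\max\{Q(x),\|x\|^2\}.
\]
An inequality holds \emph{on $\Sk$} if it holds for every system in
$\Sk$ and every vector. The definition of $S$ gives
$\|C\|^2\leq\kappa$ and
\begin{equation}\label{eq:tail}
 \|A^mx\|^2\leq\langle SA^mx,A^mx\rangle
 =\sum_{n\geq m}\|CA^nx\|^2,\qquad m\in\mathbb N_0.
\end{equation}
Thus $A^mx\to0$, and the spectral measure of $A$ is carried by
$[0,1)$. Splitting $[0,\infty)$ into unit intervals gives
\begin{equation}\label{eq:continuous}
 Q(x)=\int_0^1\langle SA^ux,A^ux\rangle\,du
 \leq\kappa\int_0^1\|A^ux\|^2\,du\leq\kappa\|x\|^2.
\end{equation}
Finally, the scalar system $A=\lambda$, $C=\sqrt{1-\lambda^2}$ has
$S=1$. Hence a bound $Q_\nu(x)\leq\beta\|x\|^2$ on $\Sk$ implies
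\begin{equation}\label{eq:scalar}
 \int\lambda^{2t}\,d\nu(t)\leq\frac{\beta}{1-\lambda^2},
 \qquad0\leq\lambda<1.
\end{equation}

\subsection{Passage to integer times}

For an integer $m\geq2$, define
\[
 \nu^{(m)}=\sum_{n=0}^{m-1}\delta_n
 +\sum_{n\geq0}\nu([n,n+1))\,\delta_{m+n}.
\]
This operation takes Lebesgue measure to counting measure on
$\mathbb N_0$. One rounding estimate, a variant of
\cite[Lemma~4.1]{Wu}, therefore applies to both Gramians that we
want to compare.

\begin{lemma}\label{lem:rounding}
Let $\theta_1,\theta_2\geq0$, and suppose that
$-\theta_1\Phi\leq Q_\nu-Q\leq\theta_2\Phi$ on $\Sk$. For every
$\eta>0$ and all sufficiently large $m$, the measure $\nu^{(m)}$ is
a design and
\[
 (1-\theta_1-\eta)S\leq G_{\nu^{(m)}}\leq(1+\theta_2+\eta)S
 \quad\text{on }\Sk.
\]
In particular, if $\theta_1<1$, then
$\nu^{(m)}\in\mathcal U_w(\kappa)$ for large $m$.
\end{lemma}

\begin{proof}
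By \eqref{eq:continuous}, both $Q_\nu(x)$ and $Q(x)$ are at most
$\beta\|x\|^2$, where $\beta=(1+\theta_2)\kappa$. So
\eqref{eq:scalar} holds, and the weights of $\nu^{(m)}$ are finite.
For $0\leq\lambda<1$, we have
$0\leq\lambda^{m+\lfloor t\rfloor}-\lambda^{m+t}
\leq(1-\lambda)\lambda^{m-1+t}$, and hence
\[
 \int(\lambda^{m+\lfloor t\rfloor}-\lambda^{m+t})^2\,d\nu(t)
 \leq\beta(1-\lambda)\lambda^{2m-2}\leq\frac\beta m.
\]
Let $\|x\|=1$ and $y=A^mx$. By the spectral theorem, the functions
$CA^{\lfloor t\rfloor}y$ and $CA^ty$ are within distance
$\sqrt{\kappa\beta/m}$ in $L^2(\nu;Y)$. The second has norm at most
$\sqrt\beta$. The same argument applies to Lebesgue measure.
Therefore
\[
 \int\|CA^{\lfloor t\rfloor}y\|^2\,d\nu(t)=Q_\nu(y)+O(m^{-1/2}),
 \qquad
 \langle Sy,y\rangle=Q(y)+O(m^{-1/2}),
\]
with constants depending only on $\kappa$ and $\theta_2$.
Subtracting and using \eqref{eq:tail}, we obtain
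\[
 Q_{\nu^{(m)}}(x)-\langle Sx,x\rangle=Q_\nu(y)-Q(y)+O(m^{-1/2}).
\]
Since $\|y\|^2\leq\langle Sy,y\rangle\leq\langle Sx,x\rangle$, we
also have $\Phi(y)\leq\langle Sx,x\rangle+O(m^{-1/2})$. Now apply
the hypothesis to $y$ and use $\langle Sx,x\rangle\geq1$.
\end{proof}

\begin{theorem}\label{thm:integer}
The equality $C^*_{\mathbb Z}(\kappa)=C^*(\kappa)$ holds for all
$\kappa\geq1$.
\end{theorem}

\begin{proof}
Let $\mu\in\mathcal U_w(\kappa)$, and scale its weights so that
$\kappa I\leq G_\mu\leq\beta I$ on $\Sk$. By \eqref{eq:continuous},
Lemma~\ref{lem:rounding} applies with $\theta_1=0$ and
$\theta_2=\beta$. For large $m$, the integer design $\mu^{(m)}$
belongs to $\mathcal U_w(\kappa)$, and
$N_{\mu^{(m)}}(R)\leq m+N_\mu(R)$. Thus
$C^*_{\mathbb Z}(\kappa)\leq C^*(\kappa)$. The opposite inequality
holds by definition.
\end{proof}

\subsection{Imaginary powers and frequency decay}

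Call $x$ \emph{regular} if it lies in the spectral subspace of $A$
for a compact subinterval of $(0,1)$. On that subspace, $L=-\log A$
is bounded, positive and invertible. Thus
$g(s)=e^{s/2}CA^{e^s}x$ is a Schwartz function with values in $Y$,
and $\int_{\mathbb R}\|g\|^2=Q(x)$. Euler's integral gives
\[
 \widehat g(\xi)=\int_{\mathbb R}g(s)e^{i\xi s}\,ds
 =\int_0^\infty t^{-1/2+i\xi}Ce^{-tL}x\,dt
 =\Gamma(\tfrac12+i\xi)\,CL^{-1/2-i\xi}x.
\]
By Plancherel's theorem and \eqref{eq:classical},
\begin{equation}\label{eq:density}
 Q(x)=\int_{\mathbb R}p(\xi)\,d\xi,\qquad
 p(\xi)=\frac{\|\widehat g(\xi)\|^2}{2\pi}
 =\frac{\|CL^{-1/2-i\xi}x\|^2}{2\cosh\pi\xi}.
\end{equation}

\begin{lemma}\label{lem:frequency}
For a system in $\Sk$ and a regular unit vector $x$,
\begin{align}
 \int_{\mathbb R}\frac{\cosh\pi\xi}{\cosh\pi(\xi-\tau)}\,
 p(\xi)\,d\xi&\leq\kappa,
 &&\tau\in\mathbb R,\label{eq:shift}\\
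 \int_{|\xi|\geq\tau}p(\xi)\,d\xi&\leq4\kappa e^{-\pi\tau},
 &&\tau\geq0.\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
The vector $L^{-i\tau}x$ is also a regular unit vector. Applying
\eqref{eq:density} to it shows that the integral in \eqref{eq:shift}
equals $Q(L^{-i\tau}x)$, which is at most $\kappa$. For
$\xi\geq\tau\geq0$, the quotient in \eqref{eq:shift} is at least
$\cosh\pi\tau\geq e^{\pi\tau}/2$. So
$\int_\tau^\infty p\leq2\kappa e^{-\pi\tau}$. Using $-\tau$ gives
the same bound on $(-\infty,-\tau]$.
\end{proof}

\section{The optimal counting coefficient}
\label{sec:coefficient}

All upper bounds come from the geometric measures
\[
 \nu_h=\sum_{j\in\mathbb Z}he^{jh}\delta_{e^{jh}},\qquad h>0.
\]
Rounding merges the atoms in $(0,1)$, and the integers
$\lfloor e^{jh}\rfloor$ are distinct for large $j$. Hence, for fixed
$h$ and $m$,
\begin{equation}\label{eq:count}
 N_{\nu_h^{(m)}}(R)=h^{-1}\log R+O(1).
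\end{equation}
The lower bounds come from finite systems with geometrically spaced
eigenvalues.

\subsection{Sampling on a geometric grid}

The grid has step $h$ in the variable $s=\log t$, so its Nyquist
frequency is $\pi/h$. By \eqref{eq:decay}, the energy beyond that
frequency is at most $4\kappa e^{-\pi^2/h}$. This explains the
choice of $h$ below.

\begin{proposition}\label{prop:grid}
Let $r>0$ and $\pi^2/h=\log\kappa+r$. Then, on $\Sk$,
\[
 |Q_{\nu_h}-Q|\leq\Theta(r)\Phi,\qquad
 \Theta(r)=\frac{1+8r}{\cosh r-1}.
\]
\end{proposition}

\begin{proof}
First let $x$ be a regular unit vector. By Plancherel's theorem, the
Fourier transform of $\|g\|^2$ at $\omega$ is
$(2\pi)^{-1}\int\langle\widehat g(\xi+\omega),
\widehat g(\xi)\rangle\,d\xi$. Its modulus is at most the even
function
\[
 J(\omega)=\int_{\mathbb R}\sqrt{p(\xi)p(\xi+\omega)}\,d\xi.
\]
Since $Q_{\nu_h}(x)=h\sum_j\|g(jh)\|^2$, Poisson summation gives
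\begin{equation}\label{eq:poisson}
 |Q_{\nu_h}(x)-Q(x)|\leq2\sum_{k\geq1}J(2\pi k/h).
\end{equation}

We claim that
\begin{equation}\label{eq:overlap}
 J(\omega)\leq(1+8\rho)e^{-\rho}\,\Phi(x)
 \qquad\text{if }\rho>0\text{ and }\pi\omega/2\geq\log\kappa+\rho.
\end{equation}
Put $W(\xi)=\min\{e^{2\rho},\max\{1,e^{\pi|\xi|}/\kappa\}\}$. Then
$W(\xi)W(\xi+\omega)\geq e^{2\rho}$. Indeed, this is clear if one
factor equals $e^{2\rho}$, and otherwise the product is at least
$e^{\pi\omega}/\kappa^2$. Also, \eqref{eq:decay} gives
$\int_{\{W>y\}}p\leq4/y$ for $y\geq1$. By the Cauchy--Schwarz
inequality,
\[
 e^\rho J(\omega)\leq\int_{\mathbb R}Wp
 \leq Q(x)+\int_1^{e^{2\rho}}\frac4y\,dy=Q(x)+8\rho,
\]
which proves the claim. Use it with $\rho=kr$ in the $k$th term of
\eqref{eq:poisson}. The resulting coefficient of $\Phi(x)$ is at
most $2(1+8r)\sum_{k\geq1}ke^{-kr}=\Theta(r)$.

Regular vectors are dense in $(\ker A)^\perp$, and neither
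$Q_{\nu_h}(x)$ nor $Q(x)$ depends on the component of $x$ in
$\ker A$. Fatou's lemma shows that the form $Q_{\nu_h}$ is bounded.
The estimate therefore extends by continuity to $(\ker A)^\perp$,
and then to $H$.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $\kappa\geq1$ and $0<\varepsilon<1$. There is a design $\mu$
supported on $\mathbb N_0$ such that
$(1-\varepsilon)S\leq G_\mu\leq(1+\varepsilon)S$ on $\Sk$ and
\[
 N_\mu(R)=\frac1{\pi^2}
 \log\Bigl(\frac{40\kappa}{\varepsilon}
 \log\frac{20}{\varepsilon}\Bigr)\log R+O_{\kappa,\varepsilon}(1),
 \qquad R\to\infty.
\]
\end{theorem}

\begin{proof}
Put $Z=20/\varepsilon$ and $r=\log(2Z\log Z)$. Then
$4\leq r\leq2\log Z$, so
\[
 \Theta(r)=\frac{2(1+8r)e^{-r}}{(1-e^{-r})^2}
 \leq18re^{-r}\leq\frac{18}Z<\varepsilon.
\]
Define $h$ by $\pi^2/h=\log\kappa+r$. By
Proposition~\ref{prop:grid}, Lemma~\ref{lem:rounding} and
\eqref{eq:count}, we may take $\mu=\nu_h^{(m)}$ with $m$ large.
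\end{proof}

\subsection{Lower bounds from finite Toeplitz models}

We use finite sections of the model in \cite[Proposition~3.5]{Wu}.
By Poisson summation and \eqref{eq:classical}, its symbol satisfies
\begin{equation}\label{eq:symbol}
 \sigma_h(\varphi):=\sum_{k\in\mathbb Z}\sech(kh/2)e^{ik\varphi}
 =\frac{2\pi}h\sum_{k\in\mathbb Z}
 \sech\frac{\pi(\varphi+2\pi k)}h>0.
\end{equation}

\begin{proposition}\label{prop:lower}
If $\max\sigma_h\leq\kappa\min\sigma_h$, then $C^*(\kappa)\geq1/h$.
\end{proposition}

\begin{proof}
Put $d_j=e^{-jh}$ and $\lambda_j=(1-d_j)/(1+d_j)$. On
$H=\mathbb C^n$, with $Y=\mathbb C$, define $Ae_j=\lambda_je_j$ and
$Ce_j=\sqrt{1-\lambda_j^2}$ for $1\leq j\leq n$. The Gramian has
entries
\[
 \frac{\sqrt{(1-\lambda_i^2)(1-\lambda_j^2)}}{1-\lambda_i\lambda_j}
 =\frac{2\sqrt{d_id_j}}{d_i+d_j}=\sech\frac{(i-j)h}2.
\]
This is a Toeplitz matrix with symbol $\sigma_h$, so its eigenvalues
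lie between $\min\sigma_h$ and $\max\sigma_h$. After rescaling $C$,
the system belongs to $\Sk$.

Let $\mu\in\mathcal U_w(\kappa)$ have bounds $\alpha,\beta$, and put
$R_n=n^2e^{nh}$. If $N_\mu(R_n)<n$, some unit vector $x$ satisfies
$CA^tx=0$ at all sampling times $t\leq R_n$. Since
$\|A\|=\lambda_n\leq1-e^{-nh}$, inequality \eqref{eq:scalar} with
$\lambda^2=\lambda_n$ gives
\[
 \alpha\leq Q_\mu(x)
 \leq\kappa\int_{(R_n,\infty)}\lambda_n^{2t}\,d\mu(t)
 \leq\frac{\kappa\beta\lambda_n^{R_n}}{1-\lambda_n}
 \leq\kappa\beta e^{nh-n^2}.
\]
This is impossible for large $n$. Hence $N_\mu(R_n)\geq n$
eventually, and $D(\mu)\geq1/h$ because $\log R_n\sim nh$.
\end{proof}

\begin{theorem}\label{thm:large}
For $\kappa\geq2$,
\[
 \log(4\kappa)-\kappa^{-2}\leq\pi^2C^*(\kappa)\leq\log(120\kappa).
\]
In particular, $C^*(\kappa)\sim\pi^{-2}\log\kappa$ as
$\kappa\to\infty$.
\end{theorem}

\begin{proof}
For the upper bound, let $\varepsilon\uparrow1$ in
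Theorem~\ref{thm:relative} and note that $40\log20<120$.

For the lower bound, we estimate the symbol as in
\cite[Theorem~3.8]{Wu}. Put $u=\log(4\kappa)-\kappa^{-2}$,
$h=\pi^2/u$ and $z=e^{-2u}$. Since $e^u\geq3\kappa$, we have
$z\leq1/(9\kappa^2)$ and $\cosh u\geq3$. The Fourier coefficients of
$\sigma_h$ are positive, so its maximum is at zero. There the last
sum in \eqref{eq:symbol} is at most
$1+4\sum_{k\geq1}z^k=(1+3z)/(1-z)$. For $0\leq\varphi\leq2\pi$,
write $\pi\varphi/h=u+s$ with $|s|\leq u$. The terms $k=0,-1$ of
that sum contribute
\[
 \sech(u+s)+\sech(u-s)
 =\frac{2\cosh u\cosh s}{\cosh^2u+\sinh^2s}\geq\frac2{\cosh u},
\]
because
$\sinh^2s=(\cosh s-1)(\cosh s+1)\leq(\cosh s-1)\cosh^2u$. Thus
\[
 \frac{\max\sigma_h}{\min\sigma_h}
 \leq\frac{e^u}4\,\frac{(1+z)(1+3z)}{1-z}
 \leq\frac{e^{u+6z}}4\leq\kappa,
\]
and Proposition~\ref{prop:lower} applies.
\end{proof}

\subsection{Condition numbers close to one}

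When $S$ is close to $I$, a much coarser grid suffices. The error
made in replacing $S$ by $I$ involves the norms of the observed
vectors. We therefore observe differences of consecutive states,
whose squared norms sum to at most $\|x\|^2$.

\begin{theorem}\label{thm:small}
We have $C^*(1)=0$ and $C^*(\kappa)>0$ for $\kappa>1$. For all
sufficiently small $\delta=\kappa-1>0$,
\begin{equation}\label{eq:small}
 \log\frac1{8\delta^2}\leq\frac1{C^*(\kappa)}
 \leq2\log\Bigl(1+4\,\frac{\kappa+1}{\kappa-1}\Bigr).
\end{equation}
Consequently, \eqref{eq:main-small} holds.
\end{theorem}

\begin{proof}
For any $\kappa>1$, let $h$ be the right side of \eqref{eq:small}.
The Fourier series in \eqref{eq:symbol} gives
$|\sigma_h-1|\leq4/(e^{h/2}-1)=(\kappa-1)/(\kappa+1)$. By
Proposition~\ref{prop:lower}, $C^*(\kappa)\geq1/h>0$.

For the left inequality, take instead $q=e^h=1/(8\delta^2)$. Let
$\delta$ be so small that $\kappa\leq2$, $h\geq1$ and
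$\pi^2/h>\log\kappa$. Fix a system in $\Sk$. By \eqref{eq:tail} and
$\|S-I\|\leq\delta$, every $v\in H$ satisfies
\begin{equation}\label{eq:stein-lower}
 \begin{split}
 \|Cv\|^2&=\langle Sv,v\rangle-\langle SAv,Av\rangle
 =\operatorname{Re}\langle S(I-A)v,(I+A)v\rangle\\
 &\geq\langle(I-A^2)v,v\rangle-2\delta\|(I-A)v\|\,\|v\|.
 \end{split}
\end{equation}
For $x\in H$ and $j\in\mathbb Z$, put $t_j=q^j$ and
$v_j=(A^{t_j}-A^{t_{j+1}})x$. The functions
$\lambda^{t_j}-\lambda^{t_{j+1}}$ are nonnegative on $[0,1)$, and
their sum is at most one. Also,
$\|Cv_j\|^2\leq2\|CA^{t_j}x\|^2+2\|CA^{t_{j+1}}x\|^2$. Hence
\begin{equation}\label{eq:differences}
 \sum_j\|v_j\|^2\leq\|x\|^2,\qquad
 \sum_jt_j\|Cv_j\|^2\leq\frac4h\,Q_{\nu_h}(x).
\end{equation}
Apply \eqref{eq:stein-lower} to $v_j$, multiply by $t_j$, and use
$2ab\leq a^2/h+hb^2$. This gives
\begin{equation}\label{eq:commuting}
 t_j\|Cv_j\|^2+h\delta^2\|v_j\|^2
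 \geq\bigl\langle
 [t_j(I-A^2)-h^{-1}t_j^2(I-A)^2]v_j,v_j\bigr\rangle.
\end{equation}
The right side has the form $\langle f_j(A)x,x\rangle$, where
$f_j(0)=0$. For $\lambda=e^{-s}\in(0,1)$, the inequality
$(1-\lambda)/(1+\lambda)=\tanh(s/2)\leq s/2$ gives
\[
 f_j(\lambda)\geq\frac{1-\lambda^2}s\,\psi(q^js),\qquad
 \psi(y)=ye^{-2y}\Bigl(1-\frac y{2h}\Bigr)
 \bigl(1-e^{-(q-1)y}\bigr)^2.
\]

We claim that $\sum_j\psi(q^js)\geq h/(4q)$ for all $s>0$ once $h$
is large. One of the points $q^js$ lies in $[h/(2q),h/2]$. On this
interval, $ye^{-2y}$ is smallest at an endpoint, so
\[
 \psi(y)\geq\frac h{2q}e^{-h/q}\cdot\frac34\,(1-e^{-h/4})^2
 =\Bigl(\frac38-o(1)\Bigr)\frac hq,\qquad h\to\infty.
\]
The function $\psi$ is negative only for $y>2h$, where
$|\psi(y)|\leq y^2e^{-2y}\leq e^{-y}$. The negative terms therefore
have total size at most $\sum_{k\geq0}e^{-2hq^k}=O(q^{-2})$. This
proves the claim.

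Sum \eqref{eq:commuting} over $j$. The sum may be taken inside the
spectral integral, since the negative parts of the $f_j$ have a
bounded sum. As $(1-\lambda^2)/s=2\int_0^1\lambda^{2u}\,du$, the
claim, \eqref{eq:differences} and \eqref{eq:continuous} yield
\[
 \frac4h\,Q_{\nu_h}(x)+h\delta^2\|x\|^2
 \geq\frac h{2q}\int_0^1\|A^ux\|^2\,du\geq\frac h{4q}\,Q(x).
\]
Since $4q\delta^2=1/2$, the measure $\nu=16qh^{-2}\nu_h$ satisfies
$Q_\nu-Q\geq-\Phi/2$ on $\Sk$. Proposition~\ref{prop:grid} gives
$Q_\nu\leq\theta_2\Phi$ on $\Sk$ for some finite $\theta_2$.
Lemma~\ref{lem:rounding} and \eqref{eq:count} now give
$C^*(\kappa)\leq1/h$, which proves \eqref{eq:small}. Finally,
$0\leq C^*(1)\leq C^*(\kappa)\to0$ as $\kappa\downarrow1$.
\end{proof}

This completes the proof of
\eqref{eq:main-relative}--\eqref{eq:main-small}.

\section{The second term for large condition numbers}
\label{sec:second}

For large $\kappa$, only the first term of \eqref{eq:poisson}
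matters. Estimating it by \eqref{eq:shift} shows that the constant
$4$ in Theorem~\ref{thm:large} is sharp.

\begin{theorem}\label{thm:second}
As $\kappa\to\infty$, we have $\pi^2C^*(\kappa)=\log(4\kappa)+o(1)$.
\end{theorem}

\begin{proof}
Fix $r>\log4$ and $0<\gamma<1-4e^{-r}$. Put $\pi^2/h=\log\kappa+r$
and $\tau=\pi/h$, so that $e^{\pi\tau}=\kappa e^r$. Let $x$ be a
regular unit vector of a system in $\Sk$.

Apply \eqref{eq:overlap} with $\rho=(k-1)\log\kappa$ to the terms
$k\geq2$ in \eqref{eq:poisson}. Together they contribute at most
$\Theta(\log\kappa)\Phi(x)$. The remaining term is
\[
 2J(2\tau)=2\int_{\mathbb R}\sqrt{p(\xi-\tau)p(\xi+\tau)}\,d\xi.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:decay}, each of the
regions $\xi>\tau$ and $\xi<-\tau$ contributes at most
$2(4\kappa e^{-2\pi\tau}Q(x))^{1/2}\leq4\kappa^{-1/2}\Phi(x)$.

Put $\chi(\xi)=\tanh\pi(|\xi|-\tau)$. For $|\xi|\leq\tau$, we have
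$\chi(\xi-\tau)+\chi(\xi+\tau)=0$, and hence
\[
 2\sqrt{p(\xi-\tau)p(\xi+\tau)}
 \leq(e^{\gamma\chi}p)(\xi-\tau)+(e^{\gamma\chi}p)(\xi+\tau).
\]
Since $e^{\gamma\chi}\leq1+\gamma\chi+\gamma^2$, the region
$|\xi|\leq\tau$ contributes at most
\[
 \int_{-2\tau}^{2\tau}e^{\gamma\chi}p
 \leq(1-\gamma+\gamma^2)Q(x)+\gamma\int_{\mathbb R}(1+\chi)p.
\]
Moreover,
\[
 1+\chi(\xi)=\frac{e^{\pi(|\xi|-\tau)}}{\cosh\pi(|\xi|-\tau)}
 \leq2e^{-\pi\tau}\frac{\cosh\pi\xi}{\cosh\pi(|\xi|-\tau)}.
\]
Using \eqref{eq:shift} with $\tau$ for $\xi\geq0$ and with $-\tau$
for $\xi\leq0$, we obtain
$\int(1+\chi)p\leq4\kappa e^{-\pi\tau}=4e^{-r}$. Altogether,
\[
 |Q_{\nu_h}(x)-Q(x)|\leq
 \bigl[1-\gamma(1-4e^{-r}-\gamma)
 +8\kappa^{-1/2}+\Theta(\log\kappa)\bigr]\Phi(x).
\]
This extends to all $x\in H$ as in the proof of
Proposition~\ref{prop:grid}. For large $\kappa$, the bracket is less
than one, so Lemma~\ref{lem:rounding} and \eqref{eq:count} give
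$\pi^2C^*(\kappa)\leq\log\kappa+r$. Since $r>\log4$ was arbitrary,
the lower bound in Theorem~\ref{thm:large} finishes the proof.
\end{proof}

\end{document}
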